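# Borel MSO on Minor-Closed Classes of Graphs Is Decidable Exactly for Bounded Pathwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proposed to obtain decidable monadic second-order (MSO) theories of uncountable structures by letting set quantifiers range over Borel sets. By results of Manthe, this succeeds for the real line and fails for the binary tree with its branches. We locate the border for locally countable Borel graphs: the Borel MSO theory of a minor-closed class is decidable if and only if the class has bounded pathwidth. For ordinary MSO, the border is bounded treewidth. It follows that Büchi's theorem has a Borel version, which covers all Borel automorphisms. We also show that the free Borel actions of a finitely generated group have a decidable theory exactly when the group is virtually cyclic, and we classify aperiodic non-smooth Borel automorphisms by their theories. The main tool is a Borel replacement for Ramsey factorisations, in which finite groups take the place of idempotents.

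## 1 Introduction

The theorems of Büchi [2] and Rabin [15] give decision procedures for MSO on the infinite path and on the infinite binary tree. For graphs, the second theorem marks the limit: the MSO theory of a minor-closed class is decidable if and only if the class has bounded treewidth [3, 19].

On uncountable structures, unrestricted quantifiers reach sets that exist only by the axiom of choice. Shelah [20] suggested quantifying over Borel sets instead, which gives the logic *Borel MSO*. He conjectured that this logic is decidable on the real line, and also on the tree $2^{\le\omega}$. Manthe [11] proved the first conjecture. Bojańczyk, Casares, Manthe and Parys [1] reduced the second to a conjecture about finite-memory strategies. Manthe [12] has since refuted both the finite-memory conjecture and the decidability of the tree. This leaves the question behind the programme of [1]: how much of the classical decidability theory remains true for Borel sets?

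This paper answers the question for minor-closed classes of locally countable Borel graphs. These graphs are the objects of descriptive combinatorics, and Borel MSO expresses the usual problems of that field, such as the existence of Borel colourings, matchings and transversals. There are three contributions.

1. We decide Borel MSO on structures of bounded pathwidth.
2. We show that the logic is undecidable on Borel forests, so that the bound on pathwidth is necessary.
3. We derive classifications for finitely generated groups and for Borel automorphisms.

**The main theorem.** Throughout the paper, Borel graphs and Borel structures are locally countable. The pathwidth of an infinite graph is the supremum of the pathwidths of its finite subgraphs.

**Theorem 1.** *Let $\mathcal C$ be a minor-closed class of finite graphs. The Borel MSO theory of the Borel graphs whose finite subgraphs all belong to $\mathcal C$ is decidable if and only if $\mathcal C$ has bounded pathwidth. The same holds if one may also quantify over Borel sets of edges.*

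Most of the work goes into the positive direction, which we prove for arbitrary signatures.

**Theorem 2.** *For every $k$ and every finite relational signature, it is decidable whether a sentence of Borel MSO is true in some Borel structure of pathwidth at most $k$.*

**Group actions.** An action of a finitely generated group is a structure with one binary relation for each generator. A Borel automorphism has pathwidth at most 2, so the class of all Borel automorphisms has a decidable theory. Classically, the Cayley graph of a group has a decidable MSO theory exactly when the group is virtually free [14, 10]. The Borel border is again lower.

**Theorem 3.** *The Borel MSO theory of the free Borel actions of a finitely generated group is decidable if and only if the group is virtually cyclic.*

The method also applies to individual structures. An automorphism is *aperiodic* if all its orbits are infinite, and *smooth* if some Borel set meets each orbit exactly once.

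**Theorem 4.** *Two aperiodic non-smooth Borel automorphisms have the same Borel MSO theory if and only if they admit Borel equivariant maps into the same permutations of finite sets. The theory is computable from this set of permutations. In particular, all irrational rotations and the free part of the shift on $2^{\mathbb Z}$ have the same decidable theory, and the odometer on $2^\omega$ has a different decidable theory.*

**The proof.** Büchi uses Ramsey's theorem to cut an infinite word into blocks that have the same idempotent value in a finite semigroup. On a Borel family of bi-infinite words, this cannot in general be done in a Borel way. For instance, the orbits of an irrational rotation cannot be cut into blocks of even length.

One can, however, cut the words into blocks whose values lie in a finite *group*, or in a groupoid with two objects when the words have no Borel orientation. We call the unavoidable groupoids *characters*. A Cantor set construction shows that every algebraically possible lift of a character is realised by a Borel set. The effect of a Borel quantifier on the characters can therefore be computed. No determinacy theorem is needed.

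**Related work.** The closest result is that of Grebík and Rozhoň [5]. They decide whether a local labelling problem on oriented Borel lines has a Borel solution for every Borel input, and they identify permutations as the obstruction. In our terms, these are $\forall\exists$ sentences with a local matrix. Theorem 2 allows arbitrary quantifier alternation, unoriented lines and infinite degrees.

Several ingredients adapt known ideas. We use the composition method of Shelah [20]. Lemma 8 is a version of the three-branch argument for pathwidth [4]. Characters are a semigroup analogue of the essential values of a cocycle [18]; see Miller [13] for related classification results in the Borel setting. Lemma 14 follows the Glimm–Effros construction [7]. Diagonalisation against codes of Borel sets, used in Section 6, is familiar from complexity results such as [23].

## 2 Borel MSO

Signatures are finite and relational. The *Gaifman graph* of a structure joins two distinct elements if they occur together in a tuple of some relation. A *Borel structure* has a standard Borel space as its universe, Borel relations, and a locally countable Gaifman graph. Its components and its pathwidth are those of the Gaifman graph.

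Recall that a path decomposition of a finite graph is a sequence of vertex sets, called bags, such that every edge lies in a bag and the bags containing any given vertex form a nonempty interval. The pathwidth is the least possible size of a largest bag, minus one. The empty graph has pathwidth $-1$.

Borel MSO has the syntax of MSO, with set variables ranging over Borel sets. Components are countable, so all their subsets are Borel. Hence the logic can express that a set is connected, and it can evaluate any ordinary MSO formula in a component. It can also express that a given finite graph is a minor. By the graph minor theorem [17], each class of Borel graphs in Theorem 1 is therefore defined by one sentence.

**Example 5** (Colourings). Consider the rotation $T$ of the circle by an irrational angle. The sentence
$$\exists X\ \forall x\ \ (x\in X\leftrightarrow Tx\notin X)$$
is true in ordinary MSO, by the axiom of choice. It is false in Borel MSO, because $X$ would have measure $1/2$ and be invariant under the ergodic map $T^2$.

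**Example 6** (Smoothness). A Borel union of components is *smooth* if some Borel set meets each of these components exactly once. This is a Borel MSO property. One can go on to say, for instance, that every non-smooth Borel union of components splits into two such unions.

We use some standard facts without further mention [8]. Every standard Borel space has a Borel linear order. By the Lusin–Novikov theorem, the component of a point can be enumerated in a Borel way, given the point. In particular, quantification over finite subsets of that component preserves Borelness, and witnesses can be chosen in a Borel way.

## 3 Types and decompositions

This section cuts a structure of bounded pathwidth into bi-infinite words and a smooth remainder. Fix a bound $k$ on pathwidth and a bound $r\ge2$ on arities.

### 3.1 Types

A *basic sentence* is an existential first-order sentence with at most $r$ quantifiers. Singletons are Borel. Thus every sentence can be rewritten, in both semantics, as a sequence of set quantifiers followed by a Boolean combination of basic sentences, in which the set variables are treated as unary relations.

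For a countable structure $A$, possibly with constants, let $\mathrm{tp}_0(A)$ be the set of basic sentences true in $A$, up to equivalence. Let
$$\mathrm{tp}_{n+1}(A)=\{\mathrm{tp}_n(A,X)\mid X\subseteq A\}.$$
We call $\mathrm{tp}_n(A)$ the *type of rank $n$*. For each signature and rank there is a computable finite set of formally possible types.

A *piece* is a countable structure with two disjoint tuples of distinct constants, its left and right *interfaces*, of the same length at most $k+1$. Swapping the interfaces of $P$ gives its *reversal* $P^*$. If the right interface of $P$ and the left interface of $Q$ satisfy the same atomic formulas, then identifying them gives the *concatenation* $PQ$. Sequences indexed by $\mathbb N$ or $\mathbb Z$ are concatenated in the same way, and then the constants are forgotten.

**Lemma 7.**

1. *The type of a concatenation depends only on the word of types of its pieces. For each type $a$, one can compute an MSO sentence about this word which says that the concatenation has type $a$. In particular, types of pieces have a computable partial product. In positive rank it satisfies*
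$$ab=\{uv\mid u\in a,\ v\in b,\ uv\text{ is defined}\}.\tag{1}$$
2. *The set of types of rank $n$ of countable structures of pathwidth at most $k$ is computable from $n$ and the signature.*

*Proof.* The first item is the usual composition argument [20]. In rank 0, the witnesses of a basic sentence lie in at most $r$ pieces. For the induction step, a subset of a concatenation is a sequence of subsets of the pieces that agree on the interfaces, and an MSO sentence can quantify over the word of their types.

The structures in the second item have treewidth at most $k$, by compactness [22]. MSO is decidable on countable structures of bounded treewidth [3], and pathwidth at most $k$ is definable. ∎

### 3.2 Cutting a component into pieces

Consider a connected countable structure $A$ of pathwidth exactly $k\ge 0$. Call a finite set *heavy* if it induces a connected subgraph of the Gaifman graph that has pathwidth $k$. Let $\mathcal H$ be a maximal family of pairwise disjoint heavy sets. By maximality, every set that avoids $\bigcup\mathcal H$ induces a subgraph of pathwidth less than $k$.

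**Lemma 8.** *Suppose that $\mathcal H$ is infinite.*

1. *It has an enumeration $(H_i)$, indexed by $\mathbb N$ or $\mathbb Z$, such that each $H_i$ contains a set $S_i$ of size $k+1$ which meets all paths from $H_j$ to $H_{j'}$ for $j<i<j'$. A member of $\mathcal H$ lies between two others if and only if it meets all paths between them.*
2. *For any such sets $S_i$, the structure $A$ is a concatenation of pieces $P_i$ with interfaces $S_i$ and $S_{i+1}$, where $P_i\setminus(H_i\cup H_{i+1})$ avoids $\bigcup\mathcal H$.*

*Proof.* Take a path decomposition of width at most $k$ of a finite induced subgraph. Every $H\in\mathcal H$ inside this subgraph contains an entire bag of size $k+1$, since otherwise $H$ would have smaller pathwidth. Choose one such bag for each $H$, and order the members by their bags. Any other member is connected and avoids the bag of $H$, so it lies on one side of that bag. Thus the bag separates the earlier members from the later ones.

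By compactness, we get a linear order on all of $\mathcal H$, and separators that work in $A$. A finite path between two members meets all members between them, so intervals are finite. Up to reversal, the order is therefore $\mathbb N$ or $\mathbb Z$.

For $j<i<j'$, a shortest path from $H_{j'}$ to $H_i$ avoids $H_j$, since it would otherwise meet $S_i$ before its end. Symmetrically, some path from $H_j$ to $H_i$ avoids $H_{j'}$. This proves the description of betweenness.

For the second item, an edge can join $S_i$ only to itself, to $S_{i\pm1}$, or to a component of the graph with all separators removed. Each such component has its neighbours in one separator or in two consecutive ones. Assign it to an index $i$ such that these neighbours lie in $S_i\cup S_{i+1}$. Let $P_i$ consist of $S_i$, $S_{i+1}$ and the components assigned to $i$. Every tuple of a relation lies in one piece. Finally, a component that meets $H_j$ has a neighbour in $S_j$, because $H_j$ is connected. Hence $P_i$ meets no member of $\mathcal H$ other than $H_i$ and $H_{i+1}$. ∎

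A *Borel family* is a Borel map $z\mapsto A_z$ from a standard Borel space to structures on subsets of $\mathbb N$. Call it *tame* if, for every $n$, the type $\mathrm{tp}_n(A_z)$ is Borel in $z$, and from $z$ and $u\in\mathrm{tp}_{n+1}(A_z)$ one can choose in a Borel way a set $X$ with $\mathrm{tp}_n(A_z,X)=u$.

**Lemma 9.** *Every Borel family of structures of pathwidth at most $k$, possibly with constants, is tame.*

*Proof.* We first observe that two operations preserve tameness.

*Adding finitely many elements.* Let $F_z\subseteq A_z$ be a finite set that contains the constants and is chosen in a Borel way. Treat each size of $F_z$ separately. Give $A_z\setminus F_z$ additional relations, obtained by substituting elements of $F_z$ for some arguments. The type of $A_z$ is determined by the finite structure on $F_z$ and the type of this remainder. The same holds after adding a set $X$. Hence, if the remainders are tame, so are the $A_z$: a finite table tells us what $X\cap F_z$ and the type of $X\setminus F_z$ should be.

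*Concatenation.* Suppose that $A_z$ is the concatenation of a tame family of pieces $P_{z,i}$. A word indexed by $\mathbb Z$ can be folded at 0 into a word indexed by $\mathbb N$. By Lemma 7, having a given type is an $\omega$-regular property of the word of types, and so it is Borel. To realise $u$, we need matching types $u_i\in\mathrm{tp}_{n+1}(P_{z,i})$ whose concatenation is $u$. This is an $\omega$-regular relation between two words. It has an $\omega$-regular uniformisation [21], which is a Borel function because its graph is Borel. We then realise each $u_i$ in its piece. Disjoint unions are the special case of empty interfaces.

Now use induction on $k$, for all signatures at once. The case $k=-1$ is trivial. By the two operations, we may assume that the structures have no constants and are connected. By the induction hypothesis, we may assume that they have pathwidth exactly $k$. Choose $\mathcal H$ greedily. If it is finite, remove $\bigcup\mathcal H$ and use the induction hypothesis. Otherwise, apply Lemma 8, always making the least possible choices. Each piece has smaller pathwidth after removing a finite set, so the pieces are tame, and so is their concatenation. ∎

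### 3.3 Presentations

A *line system* is a standard Borel space $\Omega$ with a free Borel action of
$$D_\infty=\langle T,\iota\mid \iota^2=1,\ \iota T\iota=T^{-1}\rangle.$$
Its orbits are called *lines*. One should think of a point as a position on a bi-infinite path together with a direction: $T$ makes a step, and $\iota$ turns around. We write $x<y$ if $y=T^mx$ for some $m\geq1$.

A *presentation* of a Borel structure $A$ consists of a line system $\Omega$ and a Borel assignment of pieces $P_x\subseteq A$, with nonempty interfaces, such that:

- $P_{\iota Tx}=P_x^*$;
- the concatenation of $(P_{T^mx})_{m\in\mathbb Z}$ is a component of $A$, and distinct lines give distinct components;
- the remaining components form a smooth set.

For $x<y$, put $P(x,y)=P_xP_{Tx}\cdots P_{T^{-1}y}$. A presentation of $A$ also gives a presentation of $(A,X)$, for every Borel set $X$.

**Lemma 10.** *Every Borel structure of pathwidth at most $k$ has a presentation.*

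*Proof.* Treat the components of each pathwidth separately. There is a Borel maximal family of pairwise disjoint heavy sets [9, Lemma 7.3]. In a component where this family is finite, or is ordered like $\mathbb N$, it distinguishes a nonempty finite set. These components form a smooth set.

In the other components, let $\Omega$ consist of the ordered pairs of consecutive members of the family. This set is Borel by the description of betweenness. Put
$$T(H_i,H_{i+1})=(H_{i+1},H_{i+2}),\qquad \iota(H_i,H_{i+1})=(H_i,H_{i-1}).$$
Use a Borel linear order to choose the separators, to order their elements, and to decide between the two possible pieces for a part attached to only one separator. None of these choices needs an orientation of the line. Lemma 8 now supplies the pieces. ∎

## 4 Colourings of Borel lines

We now develop the replacement for Ramsey's theorem. This section does not mention logic.

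An *algebra* is a finite set $M$ whose elements have a left and a right sort. It has an associative product $ab$, defined when the right sort of $a$ is the left sort of $b$, and inheriting the two outer sorts. It also has an involution $*$ that swaps the two sorts and satisfies $(ab)^*=b^*a^*$. Morphisms preserve $*$ and all defined products. The example to keep in mind is that of types of pieces, with atomic types of interfaces as sorts.

A *colouring* of a line system is a Borel map $h$ from the pairs $x<y$ to $M$ such that
$$h(x,y)\,h(y,z)=h(x,z),\qquad h(\iota y,\iota x)=h(x,y)^*.$$

### 4.1 Profiles

To keep track of directions, we attach signs to the elements of $M$. An *arrow* from $i$ to $j$ is a triple $(i,a,j)$ with $a\in M$ and $i,j\in\{+,-\}$. Put
$$(i,a,j)(j,b,l)=(i,ab,l),\qquad (i,a,j)^*=(-j,a^*,-i).$$

**Definition 11** (Profile). A *profile* is a set of arrows that is closed under $*$ and forms a groupoid with the two objects $+$ and $-$. The groupoid need not be connected.

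**The group of a profile.** For a profile $K$, the map $s\mapsto(s^*)^{-1}$ is an involutive automorphism that exchanges the two objects. The quotient is a finite group $G_K$. Each element of $G_K$ consists of two arrows, one with each source. The *sign* $ij$ of an arrow $(i,a,j)$ defines a homomorphism $G_K\to\{+,-\}$.

A subprofile of $K$ has the same identities as $K$, and is determined by its group, which is a subgroup of $G_K$. A morphism $\pi$ sends $K$ to a profile, and induces a homomorphism $G_K\to G_{\pi(K)}$.

**Conjugation.** Let $L$ be a profile. Let $\alpha\colon i\to j$ and $\beta\colon j\to i$ be arrows, not necessarily in $L$, such that $\beta\alpha$ is an identity of $L$. Put
$$\alpha_i=\alpha,\qquad\beta_i=\beta,\qquad\alpha_{-i}=\beta^*,\qquad\beta_{-i}=\alpha^*.$$
The defined products $\alpha_p\,s\,\beta_{p'}$, with $s\in L$ and $p,p'\in\{+,-\}$, form a profile isomorphic to $L$. We call it a *conjugate* of $L$.

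Conjugacy is an equivalence relation. For transitivity, multiply the conjugating arrows. For symmetry, replace $\alpha,\beta$ by $\alpha\beta\alpha,\beta\alpha\beta$. This does not change the conjugate, and now exchanging the two arrows conjugates it back to $L$.

Write $K\preceq L$ if $K$ is contained in a conjugate of $L$. Since a profile and its subprofiles admit the same conjugating arrows, this holds if and only if some conjugate of $K$ is contained in $L$. The relation $\preceq$ is a preorder, and morphisms preserve it. We write ${\downarrow}\mathcal K$ for the downward closure of a set of profiles.

### 4.2 Characters

All subsets of $\Omega$ considered below are Borel. The *saturation* of a set is the union of the lines that it meets. A set is *smooth* if it is a countable union of sets that meet each line at most once. A smooth union of lines has a Borel transversal, so this agrees with the earlier use of the word.

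A set $U$ is *oriented* if $U\cap\iota U=\emptyset$. It is a *marker set* if, in addition, $U\cup\iota U$ is unbounded in both directions in every $T$-orbit that it meets. Every oriented set becomes a marker set after deleting a smooth union of lines. Write $x^+=x$ and $x^-=\iota x$. For oriented $U$, define
$$S(U)=\{(i,h(x^i,y^j),j)\mid x,y\in U,\ x^i<y^j\}.$$

Let $\mathcal J$ be a $\sigma$-ideal that contains the smooth sets. Sets outside $\mathcal J$ are *positive*, and "almost every" refers to $\mathcal J$. A positive oriented set $U$ is *$\mathcal J$-minimal* if $S(V)=S(U)$ for every positive $V\subseteq U$. There are finitely many arrows, so every positive oriented set has a $\mathcal J$-minimal subset.

A set is *homogeneous* if it is $\mathcal J$-minimal for some such $\mathcal J$. The *characters* of $h$ are the sets $S(U)$ for homogeneous $U$. If $\Omega$ is split into countably many Borel unions of lines, then its characters are those of the parts. Smooth parts have no characters.

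We will often shrink a positive set as follows. For every finite $F\subseteq D_\infty\setminus\{1\}$, freeness gives a countable cover of $\Omega$ by sets $V$ that are disjoint from $\gamma V$ for all $\gamma\in F$. Hence every positive oriented set has a positive subset $V$ such that the points of $V\cup\iota V$ are as far apart as we wish.

**Lemma 12.** *Let $U$ be $\mathcal J$-minimal, and let $K=S(U)$.*

1. *If $(i,a,j)\in K$, then almost every $x\in U$ has some $y\in U$ with $x^i<y^j$ and $h(x^i,y^j)=a$. Likewise, almost every $y\in U$ has such an $x\in U$.*
2. *The set $K$ is a profile.*

*Proof.* If $V$ is either of the exceptional sets in the first item, then $(i,a,j)\notin S(V)$. Hence $V\in\mathcal J$.

The set $K$ is closed under $*$, and it is nonempty because $U$ is not smooth. Take arrows $s\colon i\to j$ and $t\colon j\to l$ in $K$. By the first item, some point ends an occurrence of $s$ and begins an occurrence of $t$. Thus $st$ is defined and belongs to $K$.

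Fix $s\colon i\to j$ in $K$. Choose a positive $V\subseteq U$ and a number $m$ such that, for every $x\in V$, an occurrence of $s$ in $U$ begins at $x^i$ and has length $m$. Shrink $V$ so that the points of $V\cup\iota V$ are more than $m$ apart. Since $S(V)=K$, every arrow of $K$ with source $i$ belongs to $sK$. Symmetrically, every arrow of $K$ with target $j$ belongs to $Ks$.

Applied to $s$ itself, this gives a loop, and by $*$ there are loops at both signs. The loops at one sign form a semigroup in which every element divides every other on both sides, that is, a group. Its identity is neutral for all arrows at that sign, since they factor through it. Finally, the identities at $i$ and $j$ belong to $sK$ and $Ks$ respectively, so $s$ is invertible. ∎

The first item below is the Borel form of a Ramsey factorisation. The second says that the characters cannot be avoided by factorising differently.

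**Lemma 13.**

1. *Let $O$ be an oriented set that meets every line. Up to a smooth set, $\Omega$ is the disjoint union of the saturations of countably many marker sets, each contained in a homogeneous subset of $O$.*
2. *If $U$ is a marker set and $S(U)$ is contained in a profile $L$, then every character $K$ of the saturation of $U$ satisfies $K\preceq L$.*
3. *For a morphism $\pi$, the characters of $\pi\circ h$ are exactly the images of the characters of $h$.*

*Proof.* (1) Consider the $\sigma$-ideal generated by the smooth sets and the homogeneous subsets of $O$. It contains $O$, since otherwise $O$ would have a minimal subset for this ideal, which would be both positive and homogeneous. So countably many homogeneous sets cover $O$ up to a smooth set. On each line keep the first of them that meets it, and delete a smooth union of lines to obtain marker sets.

(2) Let $V$ be homogeneous, with $S(V)=K$. For $x\in V$, let $y<x<y'$ be the nearest points of $U\cup\iota U$. Shrink $V$ so that the distances to them are constant, and so are the arrow $\beta_0$ from $y$ to $x$ and the arrow $\alpha$ from $x$ to $y'$. Here $x$ has sign $+$, and the signs of $y,y'$ are relative to $U$. Shrink $V$ further, so that any two points of $V\cup\iota V$ in one $T$-orbit have at least two points of $U\cup\iota U$ strictly between them.

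Every arrow of $K$ is now a product of three factors: one of $\alpha,\beta_0^*$, then an arrow of $L$, then one of $\beta_0,\alpha^*$. Moreover $\beta_0\alpha\in L$. Put $\beta=(\beta_0\alpha)^{-1}\beta_0$. Then $\beta\alpha$ is an identity of $L$, and $L\beta_0=L\beta$ and $\beta_0^*L=\beta^*L$. Thus $K$ is contained in the conjugate given by $\alpha,\beta$.

(3) A set that is $\mathcal J$-minimal for $h$ is $\mathcal J$-minimal for $\pi\circ h$. Conversely, a set that is $\mathcal J$-minimal for $\pi\circ h$ has a subset that is $\mathcal J$-minimal for $h$. ∎

### 4.3 Lifting characters

A *cocycle* on $U\subseteq\Omega$ is a Borel map $d$ from the pairs of points of $U$ on a common line to a group, such that $d(x,y)d(y,z)=d(x,z)$. Call it *essential* if $U$ is not a countable union of smooth sets and sets on which $d$ omits some element of the group.

Suppose that $U$ is oriented and $S(U)$ is contained in a profile $K$. For distinct $x,y\in U$ on one line, exactly one pair of signs satisfies $x^i<y^j$. Let $c(x,y)\in G_K$ be the class of the arrow $(i,h(x^i,y^j),j)$, and let $c(x,x)=1$. The two laws of a colouring show that $c$ is a cocycle. It has *correct signs*: the sign of $c(x,y)$ is $+$ exactly when $x$ and $y$ are in the same $T$-orbit. We need two observations about this construction.

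- **From cocycles to arrows.** A cocycle $d$ into $G_K$ with correct signs prescribes an arrow for each pair $x^i<y^j$, namely the arrow with source $i$ in the class $d(x,y)$. This arrow has target $j$. The prescribed arrows multiply correctly, and reversing a pair applies $*$.
- **If $c$ is essential, then $K$ is a character.** Indeed, take a minimal subset $V\subseteq U$ for the $\sigma$-ideal in the definition of an essential cocycle. Then $S(V)$ is a subprofile of $K$ whose group is all of $G_K$.

**Lemma 14.** *Suppose that we are given finitely many characters $K_e$, finite groups $G_e$, and homomorphisms $\pi_e\colon G_e\to G_{K_e}$. Then there are marker sets $C_e$ with pairwise disjoint saturations and $S(C_e)\subseteq K_e$, and essential cocycles $d_e$ on $C_e$ with values in $G_e$, such that $\pi_e\circ d_e$ is the cocycle $c$ of $C_e$.*

*Proof.* We run the following construction for all indices $e$ at once, and omit the index.

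Take a homogeneous $U$ with $S(U)=K$, and let $c$ be its cocycle. Let $\mathcal J$ be the $\sigma$-ideal generated by the smooth sets and the subsets of $U$ on which $c$ takes values in a proper subgroup of $G_K$. By homogeneity, $U$ is positive.

**Claim.** *For every positive $V\subseteq U$, every $g\in G_K$ and every finite $F\subseteq D_\infty$, there is $\gamma\notin F$ such that $\{x\in V\mid\gamma x\in V,\ c(x,\gamma x)=g\}$ is positive.*

*Proof.* Shrink $V$ so that it is disjoint from its translates by $F\setminus\{1\}$, and is $\mathcal J$-minimal. Then $S(V)$ is a subprofile of $K$. Its group is not a proper subgroup, so $S(V)=K$. By Lemma 12, almost every $x\in V$ has some $y\in V\setminus\{x\}$ with $c(x,y)=g$. Necessarily $y=\gamma x$ with $\gamma\notin F$, and one $\gamma$ works on a positive set. ◁

Give $\Omega$ a Polish topology with the same Borel sets, in which the action is continuous and all the sets $\{x\in U\mid\gamma x\in U,\ c(x,\gamma x)=g\}$ are open [8, §13]. Fix a compatible complete metric. Let $B_0\subseteq B_1\subseteq\cdots$ be finite symmetric sets that contain $1$ and exhaust $D_\infty$. Let $g_0,g_1,\ldots$ list every element of $G$ infinitely often.

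We construct positive open sets $U=U_0\supseteq U_1\supseteq\cdots$ and elements $\gamma_n\in D_\infty$. For $w\in2^n$, write
$$\gamma_w=\gamma_0^{w_0}\cdots\gamma_{n-1}^{w_{n-1}},\qquad g_w=g_{n-1}^{w_{n-1}}\cdots g_0^{w_0}.$$
Given $U_n$, use the claim to find $\gamma_n$, different from all $\gamma_w^{-1}\delta\gamma_v$ with $v,w\in2^n$ and $\delta\in B_n$, such that the open set
$$U'=\{x\in U_n\mid\gamma_nx\in U_n,\ c(x,\gamma_nx)=\pi(g_n)\}$$
is positive. By second countability, almost every point of $U'$ has only positive neighbourhoods in $U'$. Such points lie on infinitely many lines. Choose one, using different lines for different indices $e$. By freeness and continuity, it has an open neighbourhood $U_{n+1}$, with closure in $U'$, such that:

- (a) the sets $\gamma_wU_{n+1}$, for $w\in2^{n+1}$, have diameter less than $2^{-n}$;
- (b) $\delta\gamma_vU_{n+1}$ and $\gamma_w\gamma_nU_{n+1}$ are disjoint, for $v,w\in2^n$ and $\delta\in B_n$;
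- (c) no $\delta\in B_n$ sends a point of one of the sets in (a) into one of the corresponding sets for another index $e$.

For $\xi\in2^\omega$, let $\varphi(\xi)$ be the unique point of $\bigcap_n\gamma_{\xi|n}U_n$. The map $\varphi\colon2^\omega\to U$ is continuous, and $\varphi(w\xi)=\gamma_w\varphi(0^n\xi)$ for $w\in2^n$. By (b), if $\xi$ and $\xi'$ differ at position $n$, then no element of $B_n$ sends $\varphi(\xi)$ to $\varphi(\xi')$. Therefore $\varphi$ is injective, and two sequences are mapped to the same line exactly when they differ in finitely many positions. Let $C$ be the image of $\varphi$. By (c), the images for different indices have disjoint saturations.

For $x\in U_n$ and $w\in2^n$ we have $c(x,\gamma_wx)=\pi(g_w)$. Define
$$d(\varphi(v\xi),\varphi(w\xi))=g_v^{-1}g_w\qquad(v,w\in2^n).$$
Appending the same bit to $v$ and $w$ does not change this value. So $d$ is a well-defined cocycle, and $\pi\circ d=c$.

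Suppose that a Borel subset of $2^\omega$ is comeagre in the cylinder of $w$. For each $n\ge|w|$, it contains two sequences that extend $w0^{n-|w|}$ and differ only at position $n$. The value of $d$ on this pair, suitably ordered, is $g_w^{-1}g_ng_w$, and these values cover $G$. Thus smooth sets, and sets on which $d$ omits a value, have meagre preimages under $\varphi$. By the Baire category theorem, $d$ is essential. It stays essential when we delete a smooth set to make $C$ a marker set. ∎

## 5 Decidability for bounded pathwidth

### 5.1 The invariant

For a signature $\sigma$, let $M_n(\sigma)$ be the algebra generated by the types of rank $n$ of pieces that have pathwidth at most $k$ and nonempty interfaces. It is computable by Lemma 7, and each of its elements is the type of a piece.

Let $A$ be a Borel structure of pathwidth at most $k$, with a fixed presentation. By Lemma 9, the map $h(x,y)=\mathrm{tp}_n(P(x,y))$ is a colouring. For a marker set $U$, the pieces $P(x,y)$ between consecutive points of $U\cup\iota U$ are called the *blocks* of $U$. Each block has an arrow in $S(U)$.

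**Lemma 15.** *For every profile $L$ over $M_n(\sigma)$, one can compute a type $\tau(L)$ which is the type of every bi-infinite concatenation of pieces whose arrows form a path in $L$. If $K\preceq L$, then $\tau(K)=\tau(L)$.*

*Proof.* Let $1_i$ be the identity of $L$ at $i$. Let $\tau(L)$ be the type of $(1_+)^{\mathbb Z}$, which is computable by Lemma 7 and Büchi's theorem. By reversal, it is also the type of $(1_-)^{\mathbb Z}$.

By Ramsey's theorem, any bi-infinite path in $L$ can be regrouped as $\cdots1_i1_i\,s\,1_j1_j\cdots$. Further regrouping gives
$$s\,(1_j)^\omega=s(s^{-1}s)^\omega=(ss^{-1})^\omega=(1_i)^\omega,$$
so the path has type $\tau(L)$. If $K\preceq L$, then an identity of $K$ has the form $\alpha1_j\beta$ with $\beta\alpha=1_j$, and $(\alpha1_j\beta)^{\mathbb Z}$ regroups to $(1_j)^{\mathbb Z}$. ∎

**Definition 16** (Invariant). For $q\ge1$, let $I_{n,q}(A)=(\kappa,\mathcal K)$. Here $\kappa(a)$ is the minimum of $q$ and the number of components whose type of rank $n$ is $a$, and $\mathcal K$ is the downward closure of the set of characters of $h$.

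The two parts of the invariant are related by
$$\kappa(\tau(K))=q\quad\text{for all }K\in\mathcal K.\tag{2}$$
Indeed, a homogeneous set with profile $K$ contains a marker set that meets infinitely many lines, and Lemma 15 applies to all of them.

### 5.2 Eliminating a quantifier

The next proposition plays the part of complementation in an automata-theoretic proof. It determines exactly which invariants a quantified set can produce, and so it handles both kinds of quantifiers.

**Proposition 17.** *Given $\sigma$, $n$ and $q$, one can compute $q'$ such that the set $\{I_{n,q}(A,X)\mid X\text{ is Borel}\}$ can be computed from $I_{n+1,q'}(A)$.*

*Proof.* We follow the types before and after adding $X$ simultaneously. Let
$$N=\{(a,u)\mid a\in M_{n+1}(\sigma),\ u\in a\}.$$
By (1), this is an algebra with coordinatewise operations and with the sorts of the second coordinate. Let $\pi$ and $\pi'$ be its two projections. Lemma 15 applies to profiles over $N$ coordinatewise.

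A Borel set $X$ gives each piece and each component a pair of types $(a,u)$. Define its *joint invariant* $(\mu,\mathcal L)$ as in Definition 16, using these pairs and the threshold $q$. The joint invariant determines $I_{n,q}(A,X)$. The counts are obtained by summing over $a$ and truncating at $q$, and the set of profiles is ${\downarrow}\pi'(\mathcal L)$ by Lemma 13(3). It remains to find the possible joint invariants. Let $\mathcal K$ be the set of profiles in the invariant of $A$ of rank $n+1$.

**Claim.** *Let $\mu$ map the pairs $(a,u)$ with $u\in a$ to $\{0,\ldots,q\}$, and let $\mathcal L$ be a downward closed set of profiles over $N$. Then $(\mu,\mathcal L)$ is the joint invariant of some Borel set if and only if:*

- *(i) for each $a$, the number of components of type $a$ is at least $\sum_u\mu(a,u)$, with equality unless $\mu(a,u)=q$ for some $u$;*
- *(ii) ${\downarrow}\pi(\mathcal L)=\mathcal K$;*
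- *(iii) $\mu(\tau(L))=q$ for all $L\in\mathcal L$.*

*Proof.* Condition (i) is clearly necessary. So is (ii), by Lemma 13(3), and so is (iii), by the argument for (2). For the converse we need two observations.

First, *every conjugate of $\pi(L)$ is the image of a conjugate of $L$*. Suppose that $\beta\alpha$ is the image of an identity of $L$. By (1), this identity factors as $\beta'\alpha'$, where $\pi(\beta')=\beta$ and $\pi(\alpha')=\alpha$. The arrows $\alpha',\beta'$ give the required conjugate.

Second, *arrows of a profile can be realised on blocks*. Let $U$ be a marker set and $L$ a profile over $N$. Suppose that each block of $U$ is assigned, in a Borel way, an arrow of $L$ that projects to the arrow of the block, and that reversing a block applies $*$. Choose one orientation of each block using a Borel linear order. By Lemma 9, we can choose $X$ in that block so as to realise the assigned arrow. Adjacent blocks agree on their common interface, because their arrows can be multiplied in $L$. We obtain a Borel set $X$ in the components marked by $U$, for which $S(U)\subseteq L$. These components have the pair of types $\tau(L)$, and by Lemma 13(2) all their characters are $\preceq L$.

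Assume now (i)–(iii). We define $X$ in three steps.

*Step 1: creating the required characters.* Let $L\in\mathcal L$. By (ii) and the first observation, $L$ has a conjugate $L'$ such that $\pi(L')$ is contained in a character $K$ of $A$. Apply Lemma 14, for all $L\in\mathcal L$ at once, to the homomorphisms $G_{L'}\to G_K$. We get marker sets with disjoint saturations, carrying essential cocycles into the groups $G_{L'}$. These cocycles lift $c$. Hence they have correct signs, and they prescribe arrows of $L'$ that project to the arrows of the blocks. Realise these arrows by the second observation. Then each $L'$ becomes a character, and no character outside $\mathcal L$ appears.

*Step 2: the other lines.* Apply Lemma 13(1) to the remaining lines. Apart from a smooth set, they split into countably many parts, each having a marker set $U$ with $S(U)\subseteq K$ for some $K\in\mathcal K$. By (ii) and the first observation, $K\subseteq\pi(L)$ for some $L\in\mathcal L$. Lift the arrow of one orientation of each block to $L$, give the starred arrow to the other orientation, and use the second observation. Again no character outside $\mathcal L$ appears.

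*Step 3: counting.* By (i), we can reserve $\mu(a,u)$ components of type $a$ for each pair $(a,u)$, with no component reserved twice. Define $X$ on them so that they get type $u$, overriding any earlier choice. This concerns finitely many components, so it does not change the characters.

The components on which $X$ is still undefined form a smooth set. If one of them has type $a$, then the inequality in (i) is strict, so $\mu(a,u)=q$ for some $u$. Fix one such $u$ for each $a$, and realise it using Lemma 9. Now every unreserved component has a pair of types on which $\mu$ equals $q$; for the components of Steps 1 and 2, this is condition (iii). So the truncated counts are exactly $\mu$. ◁

Let $q'$ be $q$ times the number of formally possible types $u$. Then condition (i) depends only on the counts truncated at $q'$. All three conditions can therefore be checked from $I_{n+1,q'}(A)$, and there are finitely many candidates $(\mu,\mathcal L)$. ∎

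**Corollary 18.** *For a sentence with $n$ set quantifiers in the normal form of Section 3.1, one can compute $q$ such that the truth of the sentence in $A$, in Borel MSO, can be computed from $I_{n,q}(A)$.*

*Proof.* The witnesses of a basic sentence lie in at most $r$ components, so for $n=0$ we can take $q=r$. Proposition 17 is the induction step. ∎

### 5.3 Satisfiability

*Proof of Theorem 2.* By Corollary 18, it suffices to list the invariants $I_{n,q}$ of presented structures. Adding dummy quantifiers, we may assume that the type of rank $n$ of a countable structure determines whether it is nonempty, connected and of pathwidth at most $k$. Call the types of such structures *admissible*. They can be listed by Lemma 7.

We show that $(\kappa,\mathcal K)$ is an invariant if and only if $\kappa$ vanishes outside the admissible types, $\mathcal K$ is downward closed, and (2) holds. We already know that these conditions are necessary.

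For sufficiency, take the free part of the shift on $2^{D_\infty}$ as a line system, with the colouring into the one-element algebra. Every non-meagre Borel set meets all but finitely many of its translates, because it is comeagre in a cylinder. Hence smooth sets are meagre, and $S(V)$ consists of all four arrows whenever $V$ is oriented and non-meagre. So these four arrows form a character, whose group is $\{+,-\}$.

Let $K\in\mathcal K$. Apply Lemma 14 to the sign homomorphism of $G_K$. This gives a marker set $C$ with an essential cocycle into $G_K$ that has correct signs. Between consecutive points of $C\cup\iota C$, place a copy of a fixed piece of the prescribed type. As before, do this for one orientation of each gap, and use the reversal for the other. Gluing the pieces gives a Borel structure $A_K$, presented by $C\cup\iota C$ with the first-return map.

The concatenation along each line has type $\tau(K)$, which is admissible by (2). So these concatenations are the components of $A_K$, and they have pathwidth at most $k$. The profile $K$ is a character of $A_K$, and all characters of $A_K$ are $\preceq K$.

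Take the disjoint union of all the $A_K$, and add $\kappa(a)$ single components of each type $a$. By (2), the result has invariant $(\kappa,\mathcal K)$. ∎

## 6 Undecidability for forests

Lemma 9 fails for binary trees, since the existence of an infinite path inside a given set is not a Borel property. We turn this failure into undecidability. For a standard Borel space $Z$, let $Z\times2^*$ be the disjoint union of copies of the binary tree, indexed by $Z$, with the two successor relations. Unlike in [1, 12], branches are not elements of this structure.

Gurevich and Koryakov [6] proved that the finite sets of Wang tiles that tile some torus are recursively inseparable from those that do not tile the plane.

**Proposition 19.** *From a finite set of Wang tiles, one can compute a Borel MSO sentence $\psi$ such that:*

1. *if $\psi$ holds in $Z\times2^*$ for some $Z$, then the tiles tile the plane;*
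2. *if the tiles tile a torus, then $\psi$ holds in $2^\omega\times2^*$.*

*Proof.* We work in $Z\times\mathbb N^*$, with the children of each node ordered, using the usual definition of this tree inside the binary tree.

For a Borel set $P$ of nodes, define $P^\sharp$ as follows. A node belongs to $P^\sharp$ if it starts an infinite path through even-numbered children, such that no node of this path starts an infinite path through odd-numbered children that belong to $P$. This is an MSO condition within one component, so Borel MSO can refer to $P^\sharp$. The set $P^\sharp$ itself need not be Borel.

**Claim.** *Every subset of $2^\omega\times\mathbb N^3$ in the $\sigma$-algebra generated by the analytic sets is the restriction to depth 3 of $P^\sharp$, for some Borel $P$.*

*Proof.* The sets obtained by the Souslin operation from coanalytic sets include the analytic and the coanalytic sets, and are closed under countable unions and intersections [8, §25]. So they include this $\sigma$-algebra.

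Consider a Souslin scheme $(E_s)_{s\in\mathbb N^*}$ of coanalytic sets. Write $E_s=\{y\mid R_{s,y}\text{ is well-founded}\}$, where the tree $R_{s,y}\subseteq\mathbb N^*$ is Borel in $y$. For each node $y$ of depth 3 and each nonempty $w\in R_{s,y}$, put the node $y\cdot(2s)\cdot(2w+1)$ into $P$, where the arithmetic is coordinatewise. At depth 3, the set $P^\sharp$ is then the result of the Souslin operation. ◁

Call a node $(z,e,m,j)$ of depth 3 a *cell* of the *row* $(z,e,m)$. The sentence $\psi$ begins by quantifying existentially over a Borel set $D$, which contains a finite nonempty initial segment of each row, and a Borel set $P_t$ for each tile $t$. A cell *carries* $t$ if it belongs to $P_t^\sharp$. A row is *active* if each of its cells in $D$ carries exactly one tile, and these tiles match horizontally when read as a cycle.

A *selector* is a Borel subset of $D$ with exactly one cell in each row. It *passes at $z$* if, for every $e$, the selected tiles match vertically in all but finitely many pairs of consecutive active rows $(z,e,m),(z,e,m')$. The sentence requires that:

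- (a) for all $z$ and $e$, infinitely many rows $(z,e,m)$ are active;
- (b) every selector passes at some $z$;
- (c) for any two selectors there is a third, such that both pass wherever the third passes.

Suppose that $\psi$ holds, and fix $p\geq 1$. For $j<p$, consider the selector that picks position $j$ modulo the number of cells of $D$ in the row. By (b) and (c), these $p$ selectors pass at a common $z$. Any $p$ consecutive active rows $(z,0,m)$, taken sufficiently late, then give a tiling of a $p\times p$ square. By compactness, the tiles tile the plane.

Conversely, suppose that the tiles tile a $p\times p$ torus. Let $Z=2^\omega$, and let $D$ consist of the cells with $j<p$. Take an analytic set $W\subseteq2^\omega\times(2^\omega\times\mathbb N^3)$ whose sections $W_z$ include all analytic sets. Put
$$A_{z,e,j}=\{m\mid(z,e,m,j)\in W_z\}.$$
For each $z$, choose an infinite set $C_z\subseteq\mathbb N$ that is almost contained in, or almost disjoint from, each $A_{z,e,j}$. To do so, go through these sets in order. At each stage, intersect the current infinite set with the next one if the result is infinite, and with its complement otherwise; then put the least unused element of the current set into $C_z$. This is a Borel function of the sequence of sets. Hence $z\mapsto C_z$ is measurable for the $\sigma$-algebra in the claim.

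If $m$ is the $i$-th element of $C_z$, let the row $(z,e,m)$ carry row $i\bmod p$ of the torus, for every $e$. Other rows carry no tiles. The claim provides suitable sets $P_t$, and (a) holds.

Every selector equals $W_z$ for some $z$. At this $z$, for each $e$, it selects the same position in almost all active rows, by the choice of $C_z$. It therefore passes at $z$, which gives (b). For (c), the tiles do not depend on $e$. So the third selector can copy the choices of the first at $e$ to $2e$, and those of the second at $e$ to $2e+1$. ∎

*Proof of Theorem 1.* Suppose that $\mathcal C$ has bounded pathwidth. The corresponding class of Borel graphs is defined by one sentence, so Theorem 2 decides its theory. To quantify over sets of edges, pass to incidence graphs, which increases pathwidth by at most one.

Otherwise $\mathcal C$ contains all finite forests [16]. Consider the sentence which says that some Borel choice of roots and left children makes every component a full binary tree, and that the resulting structure satisfies $\psi$. Any such structure is isomorphic to $Z\times2^*$, where $Z$ is the set of roots. By Proposition 19, deciding the satisfiability of these sentences would separate the two sets of Gurevich and Koryakov. ∎

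## 7 Group actions

*Proof of Theorem 3.* Suppose first that the group has a cyclic subgroup $\langle g\rangle$ of finite index. Write its elements as $fg^m$, with $f$ from a finite set of coset representatives. Left multiplication by a generator changes $m$ by a bounded amount, so the Cayley graph has bounded pathwidth.

By Theorem 2, it suffices to define the free actions by one sentence. For a finite group this is immediate. An infinite virtually cyclic group is finitely presented and has finitely many conjugacy classes of elements of finite order. Every element of infinite order has a nontrivial power in $\langle g\rangle$. So an action is free if and only if $g$ has no finite orbit and finitely many specified elements have no fixed point. Both conditions are expressible.

If the group is not virtually free, then the MSO theory of its Cayley graph is undecidable [10]. This theory reduces to ours, by evaluating sentences in a component.

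In the remaining case, the group is virtually free and not virtually cyclic, so two of its elements $a,b$ generate a free subgroup of rank 2. Consider the sentence which says that some Borel set $Z$ meets every orbit exactly once, and that $\psi$ holds in $\{a,b\}^*Z$, with $a$ and $b$ as successors. This substructure is a copy of $Z\times2^*$. The action on continuum many copies of the group allows $Z=2^\omega$. Proposition 19 gives undecidability as before. ∎

*Proof of Theorem 4.* The existence of a Borel equivariant map into a given finite permutation is a sentence of Borel MSO. We show that the answers to these questions compute every invariant, and then apply Corollary 18.

Let $T$ be an aperiodic non-smooth automorphism of $Y$. Present it by $\Omega=Y\times\{+,-\}$, where the sign tells whether we move forwards or backwards, and the pieces are single edges. There are infinitely many components, all isomorphic to $\mathbb Z$, so $\kappa$ is known.

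Fix a rank, and let $a$ be the type of a forward edge. Its sufficiently high powers form a cyclic group, of some computable order $p$. Replacing a homogeneous set $U$ by $\iota U$ conjugates its profile, so we need only consider homogeneous subsets of $Y\times\{+\}$. The profile of such a set is disconnected. Its loops at $+$ form a subgroup of the cyclic group, consisting of the powers with exponent divisible by some divisor $d$ of $p$.

Let $\Delta$ be the set of divisors that arise in this way. It is nonempty, since $T$ is not smooth. Replacing $d$ by a multiple gives a subprofile. So $\mathcal K$ is determined by the set of divisors of $p$ that are multiples of members of $\Delta$. By the following claim, this set is computable from the permutations into which $T$ maps.

**Claim.** *Let $E$ be a nonempty set of divisors of $p$. Then $T$ has a Borel equivariant map into the disjoint union of the cycles with lengths in $E$ if and only if every member of $\Delta$ is a multiple of a member of $E$.*

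*Proof.* Given such a map, every homogeneous set has a positive subset inside one fibre. All return times to this subset are divisible by the length of the corresponding cycle.

Conversely, apply Lemma 13(1) with $O=Y\times\{+\}$. The return times to each marker set are divisible by some $d\in E$. On its saturation, the distance from the preceding marker, taken modulo $d$, is an equivariant map into a cycle. The smooth remainder maps into any cycle. ◁

For the examples, an irrational rotation and the free part of the shift preserve a probability measure for which all nonzero powers are ergodic. They are therefore non-smooth, and they map exactly into the permutations with a fixed point. The odometer is also ergodic for an invariant probability measure, and its eigenvalues are the roots of unity whose order is a power of 2. It maps exactly into the permutations that have a cycle whose length is a power of 2. ∎

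## 8 Generalizations

Theorem 1 settles minor-closed classes, but it leaves room for decidable classes defined by conditions on infinite subgraphs. The most interesting case seems to be that of locally finite forests whose components have one end. The proof of Proposition 19 does not apply to them, since it needs trees with uncountably many ends. The method of Section 4 does not apply either, and Borel colourability of such forests is already $\mathbf\Sigma^1_2$-complete [23]. We do not know whether their Borel MSO theory is decidable.

Local countability is used in our proof whenever a quantifier over a component is said to preserve Borelness. We do not know how far it can be relaxed. In particular, Manthe's theorem on the real line [11] and Theorem 2 cover different structures, and it would be interesting to find a decidability theorem that contains both.
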